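# Sparse Signal Detection in Critical Ising Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the detection of a sparse external field from one sample of the nearest-neighbor Ising model on $\mathbb Z^d$ at its critical temperature. The field has strength at least $B$ on $s$ unknown sites of a window with $n$ sites. Away from criticality the detection boundary is known to be $s\tanh B\asymp\sqrt n$, as for independent spins, and the critical case has remained open. For every $d\ge5$ we show that the boundary moves to $s\tanh B\asymp n^{1/2-1/d}$, and we compute the asymptotic minimax risk in terms of a capacity of the window. The optimal test combines a maximum-type test with a magnetization weighted by an equilibrium measure. A second transition occurs in the sparsity: below $n^{1/2-1/d}$ sites no field is detectable, however strong. For uniformly random supports we find the boundary in every dimension $d\ge2$. In the plane it is $n^{1/16}$, but fractal supports of polynomially larger size remain undetectable. Both impossibility phenomena arise because a block of spins cannot do more than freeze.

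## 1. Introduction

Detecting a few weak signals among many observations is a basic problem of high-dimensional inference, and it is well understood for independent data [12, 19]. Mukherjee, Mukherjee and Yuan [21] initiated its study for dependent binary data, modelled by $n$ Ising spins with a field of strength $B$ on $s$ unknown sites. In the Curie–Weiss model they found that the detection boundary is $s\tanh B\asymp\sqrt n$ at every temperature except the critical one, where it drops to $n^{1/4}$.

It is natural to ask whether criticality also helps on a lattice, and by how much. Mukherjee and Ray [22] showed that the lattice boundary is $\sqrt n$ throughout the high-temperature regime and in the plus phase at low temperature. For supports of prescribed shape, [7, 10] treat mean-field models at all temperatures and lattices away from criticality. To our knowledge, no detection boundary was known at the critical point of the lattice model. This is the problem we take up.

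To state it, let $\mathbb P_0$ be the law on $\{\pm1\}^{\mathbb Z^d}$, $d\ge2$, obtained as the free-boundary limit of the weights $\exp(\beta_c\sum_{x\sim y}\sigma_x\sigma_y)$, where $\beta_c$ is the critical inverse temperature. Put $G(x,y)=\mathbb E_0\sigma_x\sigma_y$. A *field* is a finitely supported function $h:\mathbb Z^d\to[0,\infty)$. It defines a law $\mathbb P_h$ through
$$W_h:=\frac{d\mathbb P_h}{d\mathbb P_0}=\frac{e^{h\cdot\sigma}}{\mathbb E_0e^{h\cdot\sigma}},\qquad h\cdot\sigma=\sum_xh_x\sigma_x .$$
Let $\Lambda=\{0,\dots,L-1\}^d$ and $n=L^d$. Given one sample $\sigma\sim\mathbb P_h$, we test
$$H_0:h=0\quad\text{versus}\quad H_1:h\in\Xi(s,B),\tag{1.1}$$
where $\Xi(s,B)$ consists of the fields supported on exactly $s$ sites of $\Lambda$ and at least $B$ on their support. The spins in $\Lambda$ are sufficient for (1.1), so it makes no difference whether those outside are observed.

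Our impossibility results parallel an idea of Bhattacharya and Mukherjee [6] in sparse uniformity testing. There the simplex constraint caps the signal that a coordinate can carry. Priors that work at this cap reveal a regime in which no signal strength suffices. The Ising model has such a cap for whole blocks of coordinates. To express it, define the *interaction* of two fields by $I(h,h')=\log\mathbb E_0[W_hW_{h'}]$. The following proposition is proved in Appendix A.

**Proposition 1.1.**

(a) *For all fields, $I(h_1,h')\le I(h_1+h_2,h')\le I(h_1,h')+I(h_2,h')$.*

(b) *$I(B\mathbf 1_x,B\mathbf 1_y)=\log(1+G(x,y)\tanh^2B)$.*

(c) *If $h,h'$ are supported in finite sets $A,A'$, then*
$$I(h,h')\le\log\frac{\mathbb P_0(\sigma\equiv1\text{ on }A\cup A')}{\mathbb P_0(\sigma\equiv1\text{ on }A)\,\mathbb P_0(\sigma\equiv1\text{ on }A')}.$$

The minimax risk for (1.1), over possibly randomized tests $T$, is
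$$\mathcal R_n(s,B)=\inf_T\Big\{\mathbb P_0(T=1)+\sup_{h\in\Xi(s,B)}\mathbb P_h(T=0)\Big\}.$$
We write $\mathcal R_n^{\rm av}(s,B)\le\mathcal R_n(s,B)$ for the risk in which the supremum is replaced by the average over $h=B\mathbf 1_S$, with $S$ a uniform $s$-subset of $\Lambda$. Tests are *asymptotically powerful* if their risk tends to $0$, and *asymptotically powerless* if its lower limit is at least $1$. Our results are as follows.

1. In *high dimensions*, $d\ge5$, the minimax boundary is $s\tanh B\asymp n^{1/2-1/d}$, and we obtain the exact asymptotic risk. If $s$ is below $n^{1/2-1/d}$, all tests are powerless for every $B$ (Theorem 2.1).
2. For *random supports*, the boundary is determined by the susceptibility in every dimension $d\ge2$, and it lies polynomially below $\sqrt n$ (Theorem 2.2).
3. In the *plane*, criticality again lowers the minimax boundary for weak signals. However, that boundary is polynomially higher than the one for random supports (Theorem 2.3).

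Section 2 states the theorems, Section 3 explains the main ideas, and Section 4 contains the proofs.

## 2. Main Results

### 2.1. Asymptotic Notations

Limits are taken as $L\to\infty$ with $d$ fixed, and $s,B$ may depend on $L$. Positive constants $c,C$ depend only on $d$. We write $x\ll y$ for $x/y\to0$, and $x\asymp y$ for $c\le x/y\le C$. Distances are in the sup norm. We use $Gf(x)=\sum_yG(x,y)f_y$, $\langle f,g\rangle=\sum_xf_xg_x$, $h(A)=\sum_{x\in A}h_x$ and $M_A=\sum_{x\in A}\sigma_x$. Throughout, $b=\tanh B$ and $\Phi$ is the standard normal distribution function.

### 2.2. Statements of the Results

In high dimensions the risk is governed by the constrained equilibrium energy
$$\mathcal E_s=\min\big\{\langle\mu,G\mu\rangle:\ \mu\text{ a probability on }\Lambda,\ \mu_x\le1/s\text{ for all }x\big\}.\tag{2.1}$$
Its reciprocal is a capacity of the window. Lemma 4.3 shows that $\mathcal E_s\asymp n^{2/d-1}$, uniformly in $s$.

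**Theorem 2.1 (High dimensions).** *Let $d\ge5$.*

(1) *Suppose $s\gg n^{1/2-1/d}(\log n)^{3/(d-4)}$. Then, for every sequence $B$,*
$$\mathcal R_n(s,B)=2\Phi\Big(-\tfrac12\,s\tanh B\,\sqrt{\mathcal E_s}\Big)+o(1).$$
*In particular:*

&nbsp;&nbsp;&nbsp;(a) *asymptotically powerful tests exist if $s\tanh B\gg n^{1/2-1/d}$;*

&nbsp;&nbsp;&nbsp;(b) *all tests are asymptotically powerless if $s\tanh B\ll n^{1/2-1/d}$.*

(2) *Suppose $s\ll n^{1/2-1/d}(\log n)^{1/d}$. Then all tests are asymptotically powerless, for every sequence $B$.*

For $s=n^{1-\alpha}$ and $\tanh B=n^{-r}$, the boundary is the line $r=\frac12+\frac1d-\alpha$, compared with $r=\frac12-\alpha$ off criticality. Part (2) shows that some power of $\log n$ is necessary in part (1).

Next, let $\chi_L=\sum_{|x|\le L}G(0,x)$ be the susceptibility at scale $L$.

**Theorem 2.2 (Random supports).** *Let $d\ge2$.*

(a) *If $s\tanh B\gg\sqrt{n/\chi_L}$, then $\mathcal R^{\rm av}_n(s,B)\to0$.*

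(b) *If $s\tanh B\ll\sqrt{n/\chi_L}$, then $\mathcal R^{\rm av}_n(s,B)\to1$, and hence $\mathcal R_n(s,B)\to1$.*

Since $\chi_L\ge cL$ at criticality [23], this boundary is at most $Cn^{1/2-1/(2d)}$ in every dimension. For $d\ge5$ it has the order of the minimax boundary. For $d=2$ it is $n^{1/16}$, which in terms of the length
$$\xi=(\tanh B)^{-8/15}$$
reads $s\asymp\xi^2(L/\xi)^{1/8}$. The next theorem shows that the minimax boundary in the plane is different.

**Theorem 2.3 (The plane).** *Let $d=2$. There is a constant $a>1/8$ such that the following hold.*

(a) *If $s\gg L\xi$, then $\mathcal R_n(s,B)\to0$.*

(b) *If $s\ll\xi^2(L/\xi)^a$, then $\mathcal R_n(s,B)\to1$.*

Part (a) gives detection for $r<\frac{15}8(\frac12-\alpha)$, which improves on the off-critical boundary for every $\alpha<\frac12$. By part (b), some power of $n$ larger than $n^{1/16}$ sites can be hidden at any field strength. So the dimension restriction in Theorem 2.1 cannot simply be dropped.

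**Remark 2.4 (Other interactions).** The proof of Theorem 2.1 (1) uses only ferromagnetism and the bounds $G(x,y)\asymp(1+|x-y|)^{-2\Delta}$ with $d/4<\Delta<d/2$. It gives the same risk formula for any such model, with boundary $n^{\Delta/d}$ and with the logarithmic exponent in (4.4). Spread-out long-range models provide examples in dimensions below five [9].

**Remark 2.5 (What is not settled).** We do not determine the minimax boundary for $d=2,3,4$, nor the exact power of $\log n$ between the two parts of Theorem 2.1. Also, [22] works in finite boxes with boundary conditions, whereas we observe the infinite-volume state. At criticality boundary conditions may change the answer, and we make no claim about them.

## 3. Proof Outline

### 3.1. Proof Outline for Theorem 2.1

If the spins responded linearly, a field $h$ would shift their mean by $Gh$. The problem would then be a Gaussian shift with a convex set of alternatives, whose least favorable point solves (2.1). Lemma 4.1 bounds the error of this approximation by $\|Gh\|_3^3$, which is large only if the field is concentrated in some cube.

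We therefore use a two-step design, similar to that of [6]. A maximum-type test removes the concentrated alternatives, and a second test handles the rest with the sharp constant. The first step works for $d\ge5$ because a cube becomes statistically significant before its spins saturate.

For the lower bound we draw $S$ at random from the equilibrium measure and compute a truncated second moment, as in [6, 19]. The GHS inequality controls the interaction of two independent supports, as it does in [10, 22]. For part (2) we pack the signal into cubes of volume about $\log n$. By the cap in Proposition 1.1, only the surface of each cube acts on distant spins.

### 3.2. Proof Outline for Theorems 2.2 and 2.3

A random support acts like a weak uniform field, which the total magnetization detects. In the plane, a frozen square interacts with another one no more strongly than a single spin does, after rescaling. We can thus waste a constant factor of signal at each of order $\log(L/\xi)$ scales. This yields the hierarchical prior behind Theorem 2.3 (b). Multiscale priors were used for a different detection problem in [4]. The test in Theorem 2.3 (a) is a block version of the conditionally centered magnetization of [21].

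## 4. Proofs of the Main Results

### 4.1. Preliminaries

We use the following facts about finite ferromagnets; see [13, 17, 20]. All inequalities below are proved in a large box with free boundary and then pass to the limit.

- The law $\mathbb P_h$ is stochastically increasing in $h$, under any boundary condition (FKG).
- For $h\ge0$, $\mathrm{Cov}_h(\sigma_x,\sigma_y)$ is nonnegative and nonincreasing in $h$ (GHS).
- Zero-field correlations increase with the domain (Griffiths), and $\mathbb E_0M_A^4\le3(\mathbb E_0M_A^2)^2$ (Lebowitz).

In particular, for fields $f,h$,
$$\mathrm{Var}_h(f\cdot\sigma)\le\langle f,Gf\rangle,\qquad\log\mathbb E_0e^{f\cdot\sigma}\le\tfrac12\langle f,Gf\rangle,\qquad0\le\mathbb E_h\sigma_x\le Gh(x).\tag{4.1}$$

Let $\phi$ be the associated zero-field random-cluster measure [13]. Then $\mathbb E_0e^{h\cdot\sigma}=\phi[F_h]$, where $F_h=\prod_{\mathcal C}\cosh h(\mathcal C)$ is a product over clusters and is increasing in the edges. Under $\mathbb P_h$ the edges have law $\phi_h\propto F_h\phi$. Given the edges, the sign of a cluster $\mathcal C$ has mean $\tanh h(\mathcal C)$.

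The next lemma is proved in Appendix A by the random-current method of [1, 3].

**Lemma 4.1.** *For fields $f,g,h$,*
$$\mathrm{Cov}_h(f\cdot\sigma,g\cdot\sigma)\ge\langle f,Gg\rangle-\sum_wGf(w)\,Gg(w)\,Gh(w)^2,\tag{4.2}$$
$$\mathbb E_h[f\cdot\sigma]\ge\langle f,Gh\rangle-\tfrac13\|Gf\|_\infty\|Gh\|_3^3 .\tag{4.3}$$

If $\overline W$ is the average of $W_h$ under a prior, the Bayes risk equals $\mathbb E_0\min(1,\overline W)$. It tends to $1$ if $\mathbb E_0\overline W^2\to1$. Most of our priors are analyzed through the following lemma.

**Lemma 4.2.** *Let $(h_u)$ be a finite family of fields and $\Gamma(u,v)=e^{I(h_u,h_v)}-1$. Let $U$ be a random set of indices with $\mathbb P(A\subseteq U)\le\prod_{u\in A}p_u$ for all $A$. Let $h_U$ be a field depending on $U$ with $h_U\le\sum_{u\in U}h_u$, and put*
$$Y(U)=\sum_vp_v\Big\{\prod_{u\in U}(1+\Gamma(u,v))-1\Big\}.$$
*Then $\mathbb EY\le e^{\|\Gamma p\|_\infty}\langle p,\Gamma p\rangle$. For any event $\mathcal G\subseteq\{Y\le y\}$, the mixture $\overline W=\mathbb E[W_{h_U}\mid\mathcal G]$ satisfies $\mathbb E_0\overline W^2\le e^y/\mathbb P(\mathcal G)$.*

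*In particular, the Bayes risk of the prior $h_U$ tends to $1$ if $\|\Gamma p\|_\infty=O(1)$ and $\langle p,\Gamma p\rangle\to0$.*

*Proof.* Expanding the product shows that $\mathbb E\prod_{u\in U}(1+z_u)\le e^{\langle p,z\rangle}$ for $z\ge0$. With $e^x-1\le xe^x$ this gives the first claim.

Let $U'$ be an independent copy of $U$. By Proposition 1.1 (a),
$$e^{I(h_U,h_{U'})}\le\prod_{v\in U'}\prod_{u\in U}(1+\Gamma(u,v)).$$
The mean of the right side over $U'$ is at most $e^{Y(U)}$. Conditioning $U'$ on $\mathcal G$ costs a factor $1/\mathbb P(\mathcal G)$, which proves the second claim. For the last one, take $\mathcal G=\{Y\le y\}$ with $y\to0$ slowly, so that $\mathbb P(\mathcal G)\to1$. ∎

### 4.2. Proof of Theorem 2.1 (1)

For $d\ge5$ we have $G(x,y)\asymp(1+|x-y|)^{-2\Delta}$ with $\Delta=(d-2)/2$. The upper bound is the infrared bound [13, 16], and the lower bound is due to Duminil-Copin and Panis [15]. We use only that $d/4<\Delta<d/2$. Put
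$$\kappa=\frac{3(d-2\Delta)}{2(4\Delta-d)},\tag{4.4}$$
which equals $3/(d-4)$. Let $\mu$ attain the minimum in (2.1), and write $\mathcal E=\mathcal E_s$. The following lemma is proved in Appendix A.

**Lemma 4.3.** *We have $\mathcal E\asymp L^{-2\Delta}$ and $G\mu(w)\le C(L+|w|)^{-2\Delta}$ for all $w$. Moreover, $\langle\mathbf 1_S,G\mu\rangle\ge s\mathcal E$ for every $s$-subset $S$ of $\Lambda$.*

The risk is nonincreasing in $B$. By passing to subsequences, it is therefore enough to prove that $\mathcal R_n\to2\Phi(-t/2)$ when $sb\sqrt{\mathcal E}\to t\in(0,\infty)$. In that case
$$B\sim b,\qquad sB=O(L^\Delta),\qquad B\ll(\log L)^{-\kappa}.$$
In this subsection constants may depend on $t$. Define
$$f=\mu/\sqrt{\mathcal E},\qquad X=f\cdot\sigma .$$
Then $\langle f,Gf\rangle=1$. Lemma 4.3 gives
$$\|Gf\|_\infty\le CL^{-\Delta},\qquad\|Gf\|_k^k\le CL^{d-k\Delta}\ \ (2\le k\le6),\qquad\langle f,G(B\mathbf 1_S)\rangle\ge t-o(1),\tag{4.5}$$
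the last bound holding uniformly over $s$-subsets $S$.

**Lemma 4.4.** *Let $h=h_n$ be fields with $\|Gh\|_3^3=o(L^\Delta)$. Then, for each fixed $\lambda\ge0$,*
$$\log\mathbb E_he^{\lambda X}=\lambda\langle f,Gh\rangle+\lambda^2/2+o(1).$$
*Moreover, under $\mathbb P_h$, $X-\langle f,Gh\rangle$ converges in law to $N(0,1)$.*

*Proof.* By (4.1), (4.3) and (4.5), $\mathbb E_hX=\langle f,Gh\rangle+o(1)$. For $0\le u\le\lambda$, (4.2) and Hölder's inequality give
$$0\le1-\mathrm{Var}_{h+uf}(X)\le2\|Gf\|_6^2\|Gh\|_3^2+2\lambda^2\|Gf\|_4^4=O\big(L^{(d-4\Delta)/3}\big)=o(1).$$
The first claim follows from
$$\log\mathbb E_he^{\lambda X}=\lambda\mathbb E_hX+\int_0^\lambda(\lambda-u)\mathrm{Var}_{h+uf}(X)\,du.$$
The centered variables are tight, since their variances are at most $1$. By uniform integrability, each limit law has Laplace transform $e^{\lambda^2/2}$ for $\lambda\ge0$, and so is standard normal. ∎

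#### 4.2.1. Upper Bound for Theorem 2.1 (1)

Choose $K\to\infty$ so slowly that, with $\Theta=K\sqrt{\log(4L)}$,
$$\eta:=(B\Theta^{2\kappa})^{(4\Delta-d)/(d-\Delta)}\to0 .$$
We first show that fields which are nowhere concentrated act linearly. The argument is a dyadic potential estimate in the style of [18].

**Lemma 4.5.** *Suppose $h\le B$ and $h(Q)\le2^d\Theta\ell^\Delta$ for every dyadic cube $Q$, where $\ell$ is the side of $Q$. Then $\|Gh\|_3^3\le C\eta\|h\|_1$.*

*Proof.* We have $Gh\le C\sum_{j\ge0}g_j$, where $g_j(w)=2^{-2\Delta j}h(\{x:|x-w|\le2^j\})$. These functions satisfy
$$\|g_j\|_1\le C2^{j(d-2\Delta)}\|h\|_1,\qquad\|g_j\|_\infty\le C2^{-2\Delta j}\min\{B2^{jd},\Theta2^{j\Delta}\}.$$
Hence
$$\|g_j\|_3^3\le C\|h\|_1\min\big\{B^22^{j(3d-6\Delta)},\ \Theta^22^{j(d-4\Delta)}\big\}.$$
The first term in the minimum increases geometrically in $j$, and the second decreases geometrically. They cross at the value $\eta$. Summing $\|g_j\|_3$ over $j$ proves the lemma. ∎

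Let $\mathcal Q$ be the family of dyadic cubes of side $\ell\le2L$ that meet $\Lambda$, and put
$$\theta(\ell)=K\ell^\Delta\sqrt{\log(4L/\ell)}.$$
For a small constant $c_1>0$, our test rejects if
$$X>t/2\qquad\text{or}\qquad M_Q>c_1\ell^{d-2\Delta}\theta(\ell)\ \text{ for some }Q\in\mathcal Q\text{ of side }\ell .\tag{4.6}$$

*Type I error.* We have $\langle\mathbf 1_Q,G\mathbf 1_Q\rangle\le C\ell^{2d-2\Delta}$, and $\mathcal Q$ contains at most $(4L/\ell)^d$ cubes of side $\ell$. By (4.1), the second event in (4.6) has null probability at most $\sum_\ell(4L/\ell)^{d-cK^2}\to0$. By Lemma 4.4 with $h=0$, the first has probability $\Phi(-t/2)+o(1)$.

*Type II error.* The rejection event is increasing, so it suffices to consider $h=B\mathbf 1_S$. There are two cases.

- Suppose $h(Q)>\theta(\ell)$ for some $Q\in\mathcal Q$, and choose such a $Q$ with the smallest side. Then $\ell\ge2$, and minimality shows that $h'=h\mathbf 1_Q$ satisfies the hypotheses of Lemma 4.5. Since $\|G\mathbf 1_Q\|_\infty\le C\ell^{d-2\Delta}$, (4.3) gives
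$$\mathbb E_hM_Q\ge\mathbb E_{h'}M_Q\ge(c-C\eta)\ell^{d-2\Delta}h(Q)\ge2c_1\ell^{d-2\Delta}\theta(\ell),$$
provided $c_1$ is small. By (4.1) and Chebyshev's inequality, the test accepts with probability $O(K^{-2})$.

- Otherwise $h$ itself satisfies the hypotheses of Lemma 4.5, so $\|Gh\|_3^3\le C\eta sB=o(L^\Delta)$. Lemma 4.4 and (4.5) give $\mathbb P_h(X\le t/2)\le\Phi(-t/2)+o(1)$.

These bounds hold along every sequence of supports. Hence $\limsup\mathcal R_n\le2\Phi(-t/2)$.

#### 4.2.2. Lower Bound for Theorem 2.1 (1)

Let $p=s\mu$, so that $0\le p_x\le1$ and $\sum_xp_x=s$. By dependent rounding [24], there is a random set $S$ of size exactly $s$ with $\mathbb P(A\subseteq S)\le\prod_{x\in A}p_x$ for all $A$. Put $h_S=B\mathbf 1_S$.

Apply Lemma 4.2 to the single-site fields $B\mathbf 1_x$, for which $\Gamma=b^2G$. Here $\|\Gamma p\|_\infty\le Cb^2s\mathcal E\to0$ and $\langle p,\Gamma p\rangle\to t^2$, so $\mathbb EY\le t^2+o(1)$. On the other hand, Lemma 4.3 gives, for every $S$,
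$$Y(S)\ge b^2\langle\mathbf 1_S,Gp\rangle\ge b^2s^2\mathcal E=t^2+o(1).$$
Therefore $Y\to t^2$ in probability.

Next let $G_k(x,y)=G(x,y)^k$. Expanding the cube gives
$$\mathbb E\,(Gh_S)^3\le B^3\{(Gp)^3+3(Gp)(G_2p)+G_3p\}$$
at every site. Now $B\,Gp\le C\,Gf$. Also $\sum_yG(x,y)^2\le C$, because $4\Delta>d$. Summing over sites and using (4.5),
$$\mathbb E\|Gh_S\|_3^3\le C\big(L^{d-3\Delta}+L^{-\Delta}B^2s+B^3s\big)=o(L^\Delta).$$

Consequently, for some $\epsilon_n\to0$, the event
$$\mathcal G=\{Y\le t^2+\epsilon_n,\ \|Gh_S\|_3^3\le\epsilon_nL^\Delta\}$$
has probability tending to $1$. Let $\overline W=\mathbb E[W_{h_S}\mid\mathcal G]$ and $W_*=e^{tX}/\mathbb E_0e^{tX}$. Lemma 4.2 gives $\mathbb E_0\overline W^2\le e^{t^2}+o(1)$. Lemma 4.4 gives $\mathbb E_0W_*^2\to e^{t^2}$ and, with (4.5), uniformly over $S\in\mathcal G$,
$$\mathbb E_0[W_{h_S}W_*]=\frac{\mathbb E_{h_S}e^{tX}}{\mathbb E_0e^{tX}}\ge e^{t^2}-o(1).$$
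These three estimates show that $\mathbb E_0(\overline W-W_*)^2\to0$. Thus, with $Z\sim N(0,1)$,
$$\mathcal R_n\ge\mathbb E_0\min(1,\overline W)\to\mathbb E\min(1,e^{tZ-t^2/2})=2\Phi(-t/2).\qquad∎$$

### 4.3. Proof of Theorem 2.2

#### 4.3.1. Upper Bound for Theorem 2.2

For $d\ge3$, the sliding-scale infrared bound of [2] states that $\chi_L\le C(L/\ell)^2\chi_\ell$ for $1\le\ell\le L$. For $d=2$, we have $\chi_L\asymp L^{7/4}$ by (P1) below. In both cases
$$\chi_L\le C(L/\ell)^{d-1/4}\chi_\ell .\tag{4.7}$$

Fix a large integer $K$. Take $K^d$ disjoint cubes $Q\subseteq\Lambda$ of side $\ell=\lfloor L/K\rfloor$, and let $v=\mathbb E_0M_Q^2$. Lattice symmetry and (4.7) give
$$v\ge c\ell^d\chi_{\lfloor\ell/2\rfloor}\ge cK^{1/4-2d}n\chi_L .$$
Set $B'=n/(s\sqrt v)$. The hypothesis implies that $B'\le b\le\min(B,1)$ for large $n$, and that $s\to\infty$. Our test will be increasing, so we may work with $h=B'\mathbf 1_S$.

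For a fixed $k$-subset $A$ of $\Lambda$, the variable $\zeta=h(A)$ has mean $k/\sqrt v$, and $\mathbb E\zeta^2\le\mathbb E\zeta+(\mathbb E\zeta)^2$. By Cauchy–Schwarz,
$$\mathbb E\tanh\zeta\ge\mathbb E\frac\zeta{1+\zeta}\ge\frac{(\mathbb E\zeta)^2}{\mathbb E\zeta(1+\zeta)}\ge\frac k{2\sqrt v+k}.$$
Since $F_h$ is increasing, FKG gives $\mathbb E_h\sigma_x\ge\phi[\tanh h(\mathcal C_x)]$, where $\mathcal C_x$ is the cluster of $x$.

Write $k_{\mathcal C}=|\mathcal C\cap Q|$. Then $\phi[\sum k_{\mathcal C}^2]=v$ and $\phi[\sum k_{\mathcal C}^4]\le\mathbb E_0M_Q^4\le3v^2$. Hence $\phi[\sum k_{\mathcal C}^3]\le\sqrt3\,v^{3/2}$. Using Cauchy–Schwarz again,
$$\mathbb E_S\mathbb E_hM_Q\ge\phi\Big[\sum_{\mathcal C}\frac{k_{\mathcal C}^2}{2\sqrt v+k_{\mathcal C}}\Big]\ge\frac{v^2}{(2+\sqrt3)v^{3/2}}\ge\frac{\sqrt v}4 .$$
Summing over the cubes, $m(S):=\mathbb E_hM_\Lambda$ has mean at least $2c_2K^{1/8}\sqrt{n\chi_L}$, for a constant $c_2>0$.

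By GHS, exchanging one element of $S$ changes $m(S)$ by at most $B'\chi_L$. Revealing the elements one at a time gives
$$\mathrm{Var}\,m(S)\le s(B'\chi_L)^2=O_K(n\chi_L/s)=o(n\chi_L).$$
Also $\mathrm{Var}_hM_\Lambda\le n\chi_L$ for every field $h$. So the test that rejects when $M_\Lambda>c_2K^{1/8}\sqrt{n\chi_L}$ has average risk at most $CK^{-1/4}+o(1)$. Let $K\to\infty$. ∎

#### 4.3.2. Lower Bound for Theorem 2.2

Apply Lemma 4.2 to the single-site fields, with $U=S$ uniform and $p_x=s/n$. Both $\|\Gamma p\|_\infty$ and $\langle p,\Gamma p\rangle$ are at most $b^2s^2\chi_L/n$, which tends to $0$. ∎

### 4.4. Proof of Theorem 2.3

We use the following facts for $d=2$. The first two are standard consequences of the crossing estimates, one-arm bounds and quasi-multiplicativity in [8, 14]. The third is due to Ding, Song and Sun [11].

**(P1)** $G(x,y)\asymp(1+|x-y|)^{-1/4}$. In a square of side $3\ell$ with free boundary, the correlation of any two sites in the central square of side $\ell$ is at least $c\ell^{-1/4}$.

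**(P2)** Consider a square annulus with radii $r$ and $R\ge2r$. Under the random-cluster measure with any boundary condition, it is crossed by an open path with probability at most $\min\{1-c,\,C(r/R)^{1/8}\}$.

**(P3)** In a finite domain, under any boundary spins and any real external field, $\mathrm{Cov}(\sigma_x,\sigma_y)\le G(x,y)$.

#### 4.4.1. Upper Bound for Theorem 2.3

Let $\ell=\lceil\xi\rceil$. Since $L\xi\ll s\le L^2$, we have $\ell\ll L$. Tile $\mathbb Z^2$ by squares $A$ of side $\ell$, and let $A^+$ be the square of side $9\ell$ concentric with $A$. The following lemma is proved in Appendix A.

**Lemma 4.6.** *Under $\mathbb P_0$, given any spins outside $A^+$, we have $\mathrm{Cov}(\sigma_x,\sigma_y)\ge c\ell^{-1/4}$ for all $x,y\in A$.*

Define
$$X_A=\ell^{-15/8}\big(M_A-\mathbb E_0[M_A\mid\sigma\text{ outside }A^+]\big),\qquad T=\sum_{A:\,A\cap\Lambda\neq\emptyset}X_A .$$
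Let $h\in\Xi(s,B)$ have support $S$, and put $\delta_A=|S\cap A|/\ell^2$. We claim that
$$\mathbb E_h[X_A\mid\sigma\text{ outside }A^+]\ge c\,\delta_A.\tag{4.8}$$

By monotonicity, we may replace $h$ by $h'=\epsilon\ell^{-15/8}\mathbf 1_{S\cap A}\le h$, where $\epsilon$ is a small constant. Let $\mathbb E'$ be the conditional null expectation, and put $Z=h'\cdot\sigma-\mathbb E'[h'\cdot\sigma]$. By (P1) and (P3),
$$\mathbb E'X_A^2\le C,\qquad\mathbb E'e^{\lambda Z}\le e^{C\lambda^2\epsilon^2\delta_A}\quad\text{for all real }\lambda.$$
By Lemma 4.6, $\mathbb E'[X_AZ]\ge c\epsilon\delta_A$. Hence
$$\mathbb E'[X_Ae^Z]\ge c\epsilon\delta_A-(\mathbb E'X_A^2)^{1/2}\big(\mathbb E'[Z^4e^{2|Z|}]\big)^{1/2}\ge(c\epsilon-C\epsilon^2)\delta_A .$$
Since $\mathbb E'e^Z\le2$ for small $\epsilon$, this proves (4.8).

Split the tiles into $100$ classes, in each of which the squares $A^+$ are disjoint and nonadjacent. Under any $\mathbb P_h$, center each $X_A$ at its conditional mean. Within a class the centered variables are orthogonal, by the Markov property, and they have variance at most $C$, by (P3). So their total has standard deviation $O(L/\ell)$.

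Thus $T=O_P(L/\ell)$ under the null. Under the alternative, $T\ge cs/\ell^2-O_P(L/\ell)$, uniformly in $h$. As $s\gg L\ell$, rejecting when $T>cs/(2\ell^2)$ is asymptotically powerful. ∎

#### 4.4.2. Lower Bound for Theorem 2.3

We begin with the planar form of the cap.

**Lemma 4.7.** *Let $h,h'$ be fields supported in squares $Q,Q'$ of side $r$, whose centers are at distance $R\ge8r$. Then $I(h,h')\le C(r/R)^{1/4}$.*

*Proof.* Let $\mathcal D$ be the event that no cluster meets both squares. On $\mathcal D$ we have $F_{h+h'}=F_hF_{h'}$. Given the clusters that meet $Q$, the remaining edges follow a free measure, which is dominated by $\phi$. Therefore $\phi[F_{h+h'}\mathbf 1_{\mathcal D}]\le\phi[F_h]\phi[F_{h'}]$, that is,
$$e^{I(h,h')}\le1/\phi_{h+h'}(\mathcal D).$$
If $\mathcal D$ fails, both annuli of radii $r$ and $\lfloor R/3\rfloor$ around the squares are crossed. These annuli are disjoint. Viewing the field as edges to a ghost vertex, it affects them only through their boundary conditions. By (P2), $\phi_{h+h'}(\mathcal D^c)\le\min\{1-c,C(r/R)^{1/4}\}$, and the lemma follows. ∎

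Let $u\ge3$ be a large integer, to be fixed below, and set
$$g=2u^{16},\qquad m=4u^2,\qquad D=8g,\qquad\ell_k=\lceil\xi\rceil D^k,\qquad a=\frac{\log m}{\log D}.$$
Since $m^8>D$, we have $a>1/8$.

We define random *patterns* recursively. A pattern of level $0$ is a full square of side $\ell_0$. To form a pattern of level $k$:

1. Cut a square of side $\ell_k$ into $g^2$ *slots* of side $8\ell_{k-1}$, indexed by $\{1,\dots,g\}^2$.
2. Group the slots into $m$ square *zones*, each $u^{15}$ slots wide.
3. Choose one slot from each zone, uniformly and independently.
4. Put an independent pattern of level $k-1$ in the lower left corner of each chosen slot.

A pattern of level $k$ has $\ell_0^2m^k$ sites. For independent patterns $S,S'$ of level $k$ in the same square, let $\psi_k=\mathbb E\,e^{I(B\mathbf 1_S,B\mathbf 1_{S'})}$.

**Lemma 4.8.** *There are constants $u$ and $\Psi$, independent of $B$, such that $\psi_k\le\Psi$ for all $k$.*

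*Proof.* By Proposition 1.1 and (P1), $\psi_0\le\exp(Cb^2\ell_0^{15/4})\le C_0$.

Let $U,U'$ be the sets of slots chosen at level $k$. By Lemma 4.7, sub-patterns in distinct slots $i,j$ have interaction at most $C_1|i-j|^{-1/4}$. Sub-patterns in common slots contribute independent factors, each of mean $\psi_{k-1}$. Proposition 1.1 (a) therefore gives
$$\psi_k\le\mathbb E\prod_{j\in U'}e^{V(j)}\psi_{k-1}^{\mathbf 1\{j\in U\}},\qquad V(j)=C_1\sum_{i\in U\setminus\{j\}}|i-j|^{-1/4}.$$
The at most nine zones around $j$ contribute at most $9C_1$ to $V(j)$. The other zones contribute at most $C_1mu^{-15/4}\le C_1$. Hence $V\le10C_1$. Also $\sum_jV(j)\le Cmg^{7/4}$.

Each slot belongs to $U'$ with probability $m/g^2$, and the zones are independent. Averaging over $U'$ with $U$ fixed, we obtain
$$\psi_k\le\exp\big\{Cm^2g^{-1/4}+e^{10C_1}\psi_{k-1}m^2g^{-2}\big\}\le\exp\big\{C_2+C_3u^{-28}\psi_{k-1}\big\},$$
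where $C_2,C_3$ do not depend on $u$. Take $\Psi=\max(C_0,e^{C_2+1})$, and then $u$ so large that $C_3u^{-28}\Psi\le1$. The claim follows by induction. ∎

Now suppose $s\ll\xi^2(L/\xi)^a$. Along any subsequence with $\xi\ge cL$ we have $sb\ll L^{1/8}$, and Theorem 2.2 (b) applies. So assume $\xi\ll L$.

Let $k\ge0$ be minimal with $\ell_0^2m^k\ge s$. Then $\ell_k\ll L$. This is clear if $k=0$, and otherwise $D^k\le(ms/\xi^2)^{1/a}\ll L/\xi$.

Place a pattern of level $k$ in one of $g_0^2$ slots of side $8\ell_k$ in $\Lambda$, chosen uniformly, where $g_0=\lfloor L/(8\ell_k)\rfloor\to\infty$. Delete sites by a fixed rule until exactly $s$ remain; this only lowers interactions. For two independent uniform slots $i,j$, Lemmas 4.7 and 4.8 give
$$\mathbb E_0\overline W^2\le\Psi g_0^{-2}+\mathbb E\big[e^{C_1|i-j|^{-1/4}}\mathbf 1\{i\ne j\}\big]\to1 .\qquad∎$$

### 4.5. Lower Bound in the Impossibility Regime

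It remains to prove Theorem 2.1 (2). Let $\rho=\lfloor(\log_2L)^{1/d}\rfloor$, and pack $q=\lfloor L/\rho\rfloor^d$ grid cubes $Q_u$ of side $\rho$ into $\Lambda$. Put $h_u=B\mathbf 1_{Q_u}$. Choose $N=\lceil s/\rho^d\rceil$ of the cubes uniformly, and delete sites until exactly $s$ remain.

For every pair $u,v$, FKG gives
$$1+\Gamma(u,v)\le\|W_{h_u}\|_\infty\le\frac1{\mathbb P_0(\sigma\equiv1\text{ on }Q_u)}\le2^{\rho^d}\le L .$$

Suppose next that the two cubes are at distance $R\ge\rho^4$. By the Markov property, the bound in Proposition 1.1 (c) is unchanged when each cube is replaced by its inner boundary. Parts (a) and (b) of that proposition, with $B\to\infty$, then give
$$I(h_u,h_v)\le\sum_{x\in\partial Q_u,\ y\in\partial Q_v}G(x,y)\le C\rho^{2d-2}R^{2-d}\le C .$$
Hence $\Gamma(u,v)\le C\rho^{2d-2}R^{2-d}$. For each $v$, the average of $\Gamma(u,v)$ over $u$ is therefore at most
$$C\rho^{2d-2}L^{2-d}+C\rho^{4d}L^{1-d}\le C'\rho^{2d-2}L^{2-d}.$$

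With $p_u=N/q$, both $\|\Gamma p\|_\infty$ and $\langle p,\Gamma p\rangle$ are at most $CN^2\rho^{2d-2}L^{2-d}$. This tends to $0$ because $s\ll\rho L^{(d-2)/2}$. Lemma 4.2 completes the proof. ∎

## Appendix A. Technical Lemmas

*Proof of Proposition 1.1.* Let $\mathcal F(h)=\log\mathbb E_0e^{h\cdot\sigma}$, so that $I(h,h')=\mathcal F(h+h')-\mathcal F(h)-\mathcal F(h')$. Then
$$I(h_1+h_2,h')-I(h_1,h')=\int_0^1\!\!\int_0^1\mathrm{Cov}_{h_1+uh_2+vh'}(h_2\cdot\sigma,h'\cdot\sigma)\,du\,dv .$$
The integrand is nonnegative. By GHS it is at most its value for $h_1=0$, whose integral is $I(h_2,h')$. This proves (a). Part (b) follows from $W_{B\mathbf 1_x}=1+b\sigma_x$. For (c), use (a) to increase both fields to infinity on $A$ and $A'$. ∎

*Proof of Lemma 4.1.* Work in a finite box $V$. Let $G_{V'}$ be the zero-field correlation on $V'\subseteq V$, set to zero if an argument lies outside $V'$. Represent $h$ by edges to a ghost vertex. We use random currents and the switching lemma [1, 13].

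By the switching lemma, $\mathrm{Cov}_h(\sigma_x,\sigma_y)$ is the normalized weight of the pairs of currents with sources $\{x,y\}$ and $\emptyset$ whose sum does not connect $x$ to the ghost. Conditioning on the cluster of the ghost gives
$$\mathrm{Cov}_h(\sigma_x,\sigma_y)=\mathbf E\,[G_{V\setminus\mathcal A}(x,y)],\tag{A.1}$$
where $\mathcal A$ is that cluster in the sum of two independent sourceless currents. The switching lemma also gives $\mathbf P(w\in\mathcal A)=(\mathbb E_h\sigma_w)^2\le Gh(w)^2$.

For a fixed set $A$, we claim that
$$G_V(x,y)-G_{V\setminus A}(x,y)\le\sum_{w\in A}G_V(x,w)G_V(w,y).\tag{A.2}$$
This is immediate if $x$ or $y$ lies in $A$. Otherwise, take a zero-field current $\mathbf n_1$ on $V$ with sources $\{x,y\}$ and an independent sourceless current on $V\setminus A$. By the switching lemma, the left side of (A.2) is $G_V(x,y)$ times the probability that their sum does not connect $x$ to $y$ within $V\setminus A$.

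On that event $\mathbf n_1$ connects $x$ to some $w\in A$. So does the sum of $\mathbf n_1$ and an independent sourceless current on $V$. For a given $w$, the latter event has probability $G_V(x,w)G_V(w,y)/G_V(x,y)$, once more by switching. This proves (A.2).

Combine (A.1) and (A.2), bound $G_V$ by $G$ in the error term, and let $V\uparrow\mathbb Z^d$. This gives (4.2). Finally, $\mathbb E_h[f\cdot\sigma]=\int_0^1\mathrm{Cov}_{uh}(f\cdot\sigma,h\cdot\sigma)\,du$, so (4.3) follows from (4.2). ∎

*Proof of Lemma 4.3.* Since $G\ge cL^{-2\Delta}$ on $\Lambda\times\Lambda$, we have $\mathcal E\ge cL^{-2\Delta}$. The uniform measure gives the matching upper bound. The measure $\mathbf 1_S/s$ is feasible in (2.1), so the first-order condition at $\mu$ gives $\langle\mathbf 1_S/s-\mu,G\mu\rangle\ge0$. This is the last claim of the lemma.

Let $\lambda$ be the maximum of $G\mu$ on the support of $\mu$. If $s>n/2$, then $\mu\le2/n$, and so $\lambda\le CL^{-2\Delta}$. If $s\le n/2$, at least $n/2$ sites $y$ have $\mu_y<1/s$. At each of them $G\mu(y)\ge\lambda$, since otherwise moving mass to $y$ would lower the energy. Hence $\lambda\le\frac2n\sum_{y\in\Lambda}G\mu(y)\le CL^{-2\Delta}$.

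For arbitrary $w$, let $x$ be a nearest point of the support. Then $|x-y|\le2|w-y|$ for all $y$ in the support, so $G\mu(w)\le C\,G\mu(x)\le CL^{-2\Delta}$. For $|w|\ge2L$, the bound $G\mu(w)\le C|w|^{-2\Delta}$ is immediate. ∎

*Proof of Lemma 4.6.* Couple the spins in $A^+$ with random-cluster edges $\omega$, and let $\partial$ denote the boundary. Put $\tau_x=\mathbb E[\sigma_x\mid\omega]$. Then
$$\mathrm{Cov}(\sigma_x,\sigma_y)=\mathbb P(x\leftrightarrow y,\ x\not\leftrightarrow\partial)+\mathrm{Cov}(\tau_x,\tau_y).$$

The last term is nonnegative. This is a case of an inequality in [5], and here is a direct argument. Give each edge $e$ the mark $\gamma_e=0$ if it is closed, and the common spin of its endpoints if it is open. The joint weight of spins and marks is a product over edges. The factor of an edge is $1$ when $\gamma_e=0$. Its only other nonzero values occur at the maximal state $(1,1,1)$ and the minimal state $(-1,-1,-1)$. So the FKG lattice condition holds. Since $\tau_x$ and $\tau_y$ are increasing in the marks, they are nonnegatively correlated.

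For the first term, let $A'$ be the concentric square of side $3\ell$. The law of $\omega$ is the wired measure conditioned on a decreasing event, namely that opposite boundary spins are not joined. By FKG and (P2), with probability at least $c$ no boundary cluster meets $A'$. Given the boundary clusters, the remaining edges then follow a free measure on a domain containing $A'$. By (P1), they connect $x$ to $y$ with probability at least $c\ell^{-1/4}$. ∎
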